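# The sharp range of exponents for the mixed problem in Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L^p$ mixed Dirichlet–Neumann problem for the Laplacian in a Lipschitz domain in $\mathbb R^n$ with Lipschitz constant $M$. If the interface between the two boundary conditions is $C^1$, the problem is well posed for
$$1<p<\frac{2\pi+4\arctan M}{\pi+4\arctan M}.$$
This range is sharp for every $M$ and $n$, and it always contains $(1,4/3]$. If the domain is $C^1$ and the interface is Lipschitz, the sharp range is $1<p<2$. If both are only Lipschitz, we give an explicit range independent of $M$ and $n$. Finally, for $n\ge3$, no single $p>1$ works for all Lipschitz domains with Lipschitz interface.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with connected boundary. Let $D\subset\partial\Omega$ be nonempty and relatively open, and let $N=\partial\Omega\setminus D$. The *interface* $\Gamma$ is the relative boundary of $D$. The mixed problem is
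$$
\Delta u=0\ \text{in }\Omega,\qquad u=f\ \text{on }D,\qquad \partial_\nu u=g\ \text{on }N,\qquad (\nabla u)^*\in L^p(\partial\Omega).
$$
Here $^*$ denotes the nontangential maximal function, and boundary values are nontangential limits. We call this problem $(\mathrm{MP})_p$. It is *well posed* if for all $f\in W^{1,p}(D)$ and $g\in L^p(N)$ there is a unique solution, and
$$\|(\nabla u)^*\|_{L^p(\partial\Omega)}\le C\big(\|f\|_{W^{1,p}(D)}+\|g\|_{L^p(N)}\big).$$

Write $x=(x',x_n)=(x_1,x'',x_n)$. A *chart* at $z\in\Gamma$ consists of orthonormal coordinates and Lipschitz functions $\phi,\psi$ such that, near $z$,
$$
\Omega=\{x_n>\phi(x')\},\qquad D=\{x_n=\phi(x'),\ x_1>\psi(x'')\}. \tag{1}
$$
We say that $(\Omega,D)$ has *type* $(M,L)$ if, for every $z\in\Gamma$ and $\eta>0$, there is a chart at $z$ with $\operatorname{Lip}\phi\le M+\eta$ and $\operatorname{Lip}\psi\le L+\eta$. Pairs of some type are the Lipschitz domains with Lipschitz interface of [OB].

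If $\Gamma$ is a $C^1$ submanifold, a rotation in $x'$ shows that we may take $L=0$ without changing $M$. If $\partial\Omega$ is $C^1$, coordinates over the tangent plane show that the pair has type $(0,L')$ for some $L'$.

### Earlier results

The pure Neumann and regularity problems are well posed for $1<p\le2$ in every Lipschitz domain [JK, V, DK]. Kenig [Ke, Problem 3.2.15] asked for the corresponding theory of the mixed problem. The function $\operatorname{Re}\sqrt z$ shows that $p=2$ fails even in a half-plane. The following was known.

- Brown [B] and Sykes–Brown [SB] treated $1<p\le2$ when $D$ and $N$ meet at an angle less than $\pi$.
- Lanzani, Capogna and Brown [LCB] treated $p$ near $1$ in planar graph domains with $M<1$. They asked about large $M$ and higher dimensions. For later planar results by conformal mapping, see [CLN].
- Ott and Brown [OB] proved well-posedness for every type and dimension when $1<p<p_0$. The exponent $p_0$ comes from Gehring's lemma and is not explicit. See [TOB] for rougher interfaces and [DU] for variable coefficients.
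- Brown and Croyle [BC] obtained $p<n/(n-1)$ in $C^{1,1}$ domains with Lipschitz interface.
- Dong and Li [DL] obtained $p<(m+2)/(m+1)$ when $\partial\Omega$ is also Reifenberg flat and $\Gamma$ is close to a Lipschitz graph in $m$ variables. This is $p<2$ for flat interfaces and $p<n/(n-1)$ for general Lipschitz ones.

To my knowledge, for $n\ge3$ no explicit exponent was known without a flatness or angle condition on $\partial\Omega$, even when $\Gamma$ is smooth. Nor was it known whether some $p>1$ works in all cases, as it does for the pure problems.

### New results

Put
$$p_*(M)=\frac{2\pi+4\arctan M}{\pi+4\arctan M}\in\left(\tfrac43,2\right].$$

**Theorem 1.** *Let $n\ge2$ and let $(\Omega,D)$ have type $(M,L)$. Then $(\mathrm{MP})_p$ is well posed in each of the following cases:*

*(a) $L=0$ and $1<p<p_*(M)$;*

*(b) $M=0$ and $1<p<2$;*

*(c) $M,L$ are arbitrary and $1<p<\dfrac{4\pi}{3\pi+2\arctan L}$.*

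*In (a) it suffices that $L$ be small in terms of $n,p,M$. In (b) it suffices that $M$ be small in terms of $n,p,L$.*

*The ranges in (a) and (b) are sharp: for every $n$ and $M\ge0$ there is a pair of type $(M,0)$ for which $(\mathrm{MP})_{p_*(M)}$ is not well posed.*

Thus the mixed problem is well posed for $1<p\le4/3$ in every Lipschitz domain with $C^1$ interface, and $4/3$ cannot be increased. In $\mathbb R^3$, part (a) also holds for piecewise $C^1$ interfaces (Remark 6).

For Lipschitz interfaces there is no such universal range.

**Theorem 2.** *Let $n\ge3$ and $p>1$. There is a bounded Lipschitz domain in $\mathbb R^n$ with Lipschitz interface in which $(\mathrm{MP})_p$ with $f=0$, $g=1$ has no solution. The weak solution with these data satisfies $\nabla u\notin L^{2p}(\Omega)$.*

So the range "$p$ near $1$" of Ott and Brown is optimal in their class of domains. The same is true of Gröger's $W^{1,2+\varepsilon}$ estimate [G], even for the Laplacian.

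We do not determine the exact exponent when $M$ and $L$ are both positive. For large $L$, our proofs place the critical exponent, taken uniformly in $M$, between $1+c/L$ and $1+C/\sqrt{\log L}$.

### Method

We cut $\Omega$ along the vertical wall through $\Gamma$. The regions below $D$ and below $N$ then act as two obstacles, each invariant under a cone of translations. An operator inequality (Section 2) converts this invariance into sharp fractional differentiability (Section 3). This gives decay of the energy near $\Gamma$ (Section 4), and then $L^p$ estimates (Section 5). Section 6 contains the counterexamples.

The use of translations for mixed problems goes back to Savaré [Sa]. Lemma 3 is a relative of Kato's inequalities for fractional powers of accretive operators [Ka]. The unknowns on the wall are modelled on the Robin data of Lions' domain decomposition method [Li]. Section 5 follows [OB] in combining local Rellich estimates with a lemma of Shen.

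Inner products are linear in the first variable. Fourier multipliers are identified with their symbols. We write $\operatorname{avg}_E$ for the mean over $E$, and $V$ for the space of functions in $H^1(\Omega)$ with zero trace on $D$.

## 2. An operator inequality

**Lemma 3.** *Let $G$ be a scalar Fourier multiplier on $L^2(\mathbb R^m;\mathbb C^k)$ with continuous symbol and $\inf\operatorname{Re}G>0$. Let $R$ be self-adjoint, with $0\le R\le1$ and*
$$\langle Re^{-tG}a,e^{-tG}a\rangle\le\langle Ra,a\rangle\qquad\text{for all }a\text{ and all }t>0. \tag{2}$$
*Fix $0<s<1/2$, and put $\langle a,b\rangle_s=\langle|G|^sa,|G|^sb\rangle$ and $U=e^{2is\arg G}$. Then $R$ is bounded for the norm $\|\cdot\|_s$, with norm at most $1/\cos\pi s$, and*
$$\cos(\pi s)\,\|Rc\|_s^2\le\operatorname{Re}\langle Rc,Uc\rangle_s. \tag{3}$$

*Proof.* Let $a,b$ have compactly supported Fourier transforms. Differentiating (2) at $t=0$ shows that the Hermitian form
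$$Q(a,b)=\langle RGa,b\rangle+\langle Ra,Gb\rangle$$
is nonnegative on such functions.

The function $\Phi(z)=\langle RG^{-z}a,G^{\bar z}b\rangle$ is entire. On the two Fourier supports, $|\arg G|\le\theta_0$ for some $\theta_0<\pi/2$. Hence $|\Phi(z)|\le Ce^{2\theta_0|\operatorname{Im}z|}$ in the strip $|\operatorname{Re}z|\le\frac12$. With $a_\tau=G^{-1/2-i\tau}a$ and $b_\tau=G^{-1/2-i\tau}b$,
$$\Phi(\tfrac12+i\tau)+\Phi(-\tfrac12+i\tau)=Q(a_\tau,b_\tau).$$
The residue theorem for $\pi\Phi(z)/\sin\pi(z-s)$ in the strip gives
$$\Phi(s)=\int_{\mathbb R}\frac{Q(a_\tau,b_\tau)}{2\omega(\tau)}\,d\tau,\qquad \omega(\tau)=\cos\pi(s-i\tau).$$
The same formula with $s=0$ reads
$$\langle Ra,b\rangle=\int_{\mathbb R}\frac{Q(a_\tau,b_\tau)}{2\cosh\pi\tau}\,d\tau .$$

Since $\operatorname{Re}\omega=\cos\pi s\cosh\pi\tau$, we have
$$\frac{2\cos\pi s}{\omega}-\frac1{\cosh\pi\tau}=\frac{\bar\omega}{\omega}\cdot\frac1{\cosh\pi\tau}.$$
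The Cauchy–Schwarz inequality therefore yields
$$|2\cos(\pi s)\Phi(s)-\langle Ra,b\rangle|\le\langle Ra,a\rangle^{1/2}\langle Rb,b\rangle^{1/2}.$$
Adding the Cauchy–Schwarz inequality for the nonnegative operator $1-R$, we get
$$|2\cos(\pi s)\Phi(s)-\langle a,b\rangle|\le\|a\|\,\|b\|.$$

Take $a=G^sc$, so that $\Phi(s)=\langle Rc,G^sb\rangle$. As $b$ is arbitrary,
$$\|2\cos(\pi s)\,\bar G^sRc-G^sc\|\le\|G^sc\|.$$
Squaring gives (3), and (3) gives the norm bound. Both extend by density to all $c$ with $\|c\|_s<\infty$. ∎

## 3. Three model problems

In this section $\Omega$ and $D$ are given by (1) in all of $\mathbb R^n$, with $\operatorname{Lip}\phi,\operatorname{Lip}\psi\le C_0$. We work with $1-\Delta$ and write $\bar\nabla v=(\nabla v,v)$. Put
$$H_\pm=\{\pm(x_1-\psi(x''))>0\},\qquad K_\pm=H_\pm\setminus\overline\Omega .$$
Recall that multiplication by the indicator of a Lipschitz graph domain is bounded on $H^s(\mathbb R^n)$ for $0\le s<1/2$.

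**Proposition 4.** *Let $0<s<1/2$, and assume one of the following, where $\beta,\gamma\in[0,\pi/2)$:*

*(a) $\psi=0$, $|\partial_1\phi|\le\tan\beta$, and $s<\pi/(2\pi+4\beta)$;*

*(b) $\phi=0$;*

*(c) $\operatorname{Lip}\psi\le\tan\gamma$ and $s<1/4-\gamma/(2\pi)$.*

*Let $F\in H^s(\mathbb R^n;\mathbb R^{n+1})$ vanish off $\Omega$. Let $u\in V$ be real, put $E=1_\Omega\bar\nabla u$, and suppose that*
$$\langle E-F,\bar\nabla v\rangle=0\qquad\text{for all }v\in V. \tag{4}$$
*Then*
$$\big\||\partial_j|^sE\big\|_{L^2}\le C\|F\|_{H^s},$$
*where $j=n$ in cases (a) and (c), and $j=1$ in case (b). The constant depends only on $n,s,C_0$ and on $\beta$ or $\gamma$.*

Throughout the proof, $E_\pm=1_{H_\pm}E$ and $F_\pm=1_{H_\pm}F$.

### Cases (b) and (c)

Let $\tau$ be a translation of length $h$ parallel to $e_j$. Put $B=(1-\tau)^{2s}$, defined by the absolutely convergent binomial series. Its symbol $b$ satisfies $|\arg b|\le\pi s$ and $|b|\le|h\xi_j|^{2s}$. With $[Z]=\||B|^{1/2}Z\|_{L^2}$, it follows that
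$$\operatorname{Re}\langle Z,BZ\rangle\ge\cos(\pi s)[Z]^2,\qquad |\langle Z,(B-B^*)Z'\rangle|\le2\sin(\pi s)[Z][Z']. \tag{5}$$
It suffices to prove $[E]\le C[F]$. We can then divide by $h^s$, let $h\to0$, and apply Fatou's lemma.

In case (b), take $\tau v=v(\cdot+he_1)$. Then $Bu\in V$, and (4) and (5) give $\cos(\pi s)[E]^2\le[F][E]$. This is a variant of Savaré's argument. For the closely related fractional Laplacian in Lipschitz domains, see [CFR].

In case (c), take $\tau v=v(\cdot-he_n)$. Define $W\in H^1(\mathbb R^n)$ to be $u$ on $\Omega\cap H_+$ and $0$ on $K_+$, and extend it to $H_-$ by the reflection
$$x\mapsto(2\psi(x'')-x_1,x'',x_n).$$
This reflection preserves measure and commutes with vertical translations. Its derivative is independent of $x_n$ and has norm at most
$$k=\tan\gamma+\sec\gamma=\cot(\pi/4-\gamma/2).$$
Hence $\tilde E=1_{H_-}\bar\nabla W$ satisfies $[\tilde E]\le k[E_+]$.

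The operator $B^*$ evaluates a function only at points above the given one. So we may define
$$v=B^*u+(B-B^*)W\in H^1(\Omega).$$
On $\Omega\cap H_+$ we have $v=BW$, and $BW$ vanishes on $K_+$. Thus $v\in V$. On $\Omega$,
$$\bar\nabla v=BE_++B^*E_-+(B-B^*)\tilde E .$$
Since $[E]^2=[E_+]^2+[E_-]^2$, (4) and (5) give
$$C[F][E]\ge\cos(\pi s)[E]^2-2k\sin(\pi s)[E_-][E_+]\ge(\cos\pi s-k\sin\pi s)[E]^2 .$$
The last coefficient is positive because $\pi s<\pi/4-\gamma/2$. ∎

### Case (a)

**Step 1: two projections.** In $L^2(\mathbb R^n;\mathbb C^{n+1})$ let
$$\mathcal G_+=\bar\nabla H^1(\mathbb R^n),\qquad \mathcal G_-=\mathcal G_+^\perp,\qquad X_\pm=\{Z\in\mathcal G_\pm:\ Z=0\text{ on }K_\pm\}.$$
Let $\Pi_\pm$ be the orthogonal projection onto $X_\pm$.

Suppose that a vector $e$ satisfies $K_\pm+te\subset K_\pm$ for all $t>0$. Then $Z\mapsto Z(\cdot+te)$ maps $X_\pm$ into itself, so it does not increase the distance to $X_\pm$. Apply Lemma 3 with $R=1-\Pi_\pm$ and $G=1-ie\cdot\xi$. It shows that $\Pi_\pm$ is bounded for the norm $\|(1+|e\cdot\xi|)^s\hat Z\|_{L^2}$.

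The vectors $-e_n$ and $\pm e_i-C_0e_n$ ($i<n$) are admissible for $K_\pm$ and form a basis. Therefore $\Pi_\pm$ is bounded on $H^s(\mathbb R^n)$, and also for the vertical norm $\|(1+|\xi_n|)^s\hat Z\|_{L^2}$.

**Step 2: operators on the wall.** Identify the wall $\{x_1=0\}$ with $\mathbb R^{n-1}$, and let $\Lambda=(1-\Delta)^{1/2}$ there. For $v\in H^1(\mathbb R^n)$ and $c\in L^2(\mathbb R^{n-1})$, put
$$\mathsf tv=\Lambda^{1/2}(v|_{x_1=0}),\qquad I_\pm c=1_{H_\pm}\bar\nabla\big(e^{-|x_1|\Lambda}\Lambda^{-1/2}c\big).$$
By Plancherel's theorem and Green's formula, $I_\pm$ are isometries and $I_\pm^*\bar\nabla v=\mathsf tv$. Moreover,
$$1_{H_-}\bar\nabla v=I_-\mathsf tv+\bar\nabla v_0\qquad\text{for some }v_0\in H^1_0(H_-). \tag{6}$$
The operators $S_\pm=(I_-\pm I_+)/\sqrt2$ are isometries into $\mathcal G_\pm$. Define
$$R_\pm=1-S_\pm^*\Pi_\pm S_\pm .$$
Then $0\le R_\pm\le1$, and
$$\langle R_\pm c,c\rangle=\operatorname{dist}(S_\pm c,X_\pm)^2=\min\{\|Z\|^2:\ Z\in\mathcal G_\pm,\ Z=S_\pm c\text{ on }K_\pm\}. \tag{7}$$

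Let $e_\pm=\pm\cos\beta\,e_1-\sin\beta\,e_n$. Since $|\partial_1\phi|\le\tan\beta$, we have $K_\pm+te_\pm\subset K_\pm$ for $t>0$. On $H_\pm$,
$$(S_\pm c)(\cdot+te_\pm)=S_\pm e^{-tG}c,\qquad\text{where}\quad G=\cos\beta\,(1+|\xi|^2)^{1/2}+i\sin\beta\,\xi_n .$$
So if $Z$ competes in (7) for $c$, then $Z(\cdot+te_\pm)$ competes for $e^{-tG}c$.

Thus $R_+$ and $R_-$ both satisfy (2), with the *same* $G$. For this $G$ we have $|\arg G|\le\beta$, and $\|\cdot\|_s$ is equivalent to the norm of $H^s(\mathbb R^{n-1})$.

**Step 3: the equation on the wall.** Extend $u$ by zero to $K_+$. The result is in $H^1(\mathbb R^n\setminus\overline{K_-})$. This set is a Lipschitz graph domain after a rotation, so $u$ extends further to $\tilde u\in H^1(\mathbb R^n)$. Put
$$a=\mathsf t\tilde u=I_+^*E_+,\qquad b=I_-^*(E_--F_-),\qquad c_\pm=(a\mp b)/\sqrt2,$$
$$Z_+=E_++I_-a,\qquad Z_-=E_--F_--I_+b .$$
By (6) for $\tilde u$, we have $Z_+\in X_+$. The functions $v_0$ in (6) are admissible in (4), so
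$$\langle E_--F_-,\bar\nabla v\rangle=\langle b,\mathsf tv\rangle\qquad\text{for all }v\in H^1(\mathbb R^n). \tag{8}$$
Hence $Z_-\in X_-$.

If $\bar\nabla v\in X_+$, then $v|_\Omega\in V$. So (4) and (8) give
$$\langle Z_+-F_+,\bar\nabla v\rangle=\langle a-b,\mathsf tv\rangle=\langle S_+c_+,\bar\nabla v\rangle .$$

If $Y\in X_-$, then (6) gives $\langle E_-,Y\rangle=\langle1_{H_-}\bar\nabla\tilde u,Y\rangle=\langle I_-a,Y\rangle$. Since $Y$ is orthogonal to the range of $S_+$,
$$\langle Z_-+F_-,Y\rangle=\langle I_-a-I_+b,Y\rangle=\langle S_-c_-,Y\rangle .$$

We have proved
$$Z_\pm=\Pi_\pm(S_\pm c_\pm\pm F_\pm). \tag{9}$$
Now $S_+^*Z_+=\sqrt2\,a=c_++c_-$ and $S_-^*Z_-=\sqrt2\,b=c_--c_+$. Applying $S_\pm^*$ to (9), we obtain
$$c_-+R_+c_+=f_+,\qquad c_+-R_-c_-=f_-, \tag{10}$$
where $f_\pm=S_\pm^*\Pi_\pm F_\pm$. The operators $S_\pm^*$ commute with Fourier multipliers in $(x'',x_n)$. So Step 1 gives $\|f_\pm\|_s\le C\|F\|_{H^s}$.

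**Step 4: solving the equation in $H^s$.** Suppose first that $c_\pm\in H^s$. Apply (3) to $R_+c_+=f_+-c_-$ and to $R_-c_-=c_+-f_-$, and add the results. With $\mathsf c^2=\|c_+\|_s^2+\|c_-\|_s^2$, we get
$$\cos(\pi s)\,\mathsf c^2\le\operatorname{Re}\langle c_+,(U-U^*)c_-\rangle_s+3\big(\|f_+\|_s+\|f_-\|_s\big)\mathsf c .$$
Since $|U-\bar U|\le2\sin(2s\beta)$,
$$\big(\cos\pi s-\sin2s\beta\big)\,\mathsf c\le3\big(\|f_+\|_s+\|f_-\|_s\big). \tag{11}$$
The coefficient is positive exactly when $\pi s+2s\beta<\pi/2$. This is the hypothesis in (a).

The same estimate holds with $R_\pm$ replaced by $tR_\pm$, $0\le t\le1$. By the method of continuity, (10) has a solution in $H^s\times H^s$, and it satisfies (11).

Solutions of (10) are unique in $L^2\times L^2$. Indeed, if $f_\pm=0$, then
$$0\le\langle R_+c_+,c_+\rangle=-\langle c_-,R_-c_-\rangle\le0,$$
so $c_-=-R_+c_+=0$ and then $c_+=0$.

Hence the functions $c_\pm$ of Step 3 satisfy $\|c_\pm\|_s\le C\|F\|_{H^s}$. By (9) and Step 1, $\||\partial_n|^sZ_\pm\|_{L^2}\le C\|F\|_{H^s}$. Finally, $E=1_{H_+}Z_++1_{H_-}Z_-+F_-$, and $1_{H_\pm}$ commute with $|\partial_n|^s$. ∎

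## 4. Decay of energy near the interface

Let $d=\operatorname{dist}(\cdot,\Gamma)$. A *null solution* in an open set $O$ is a function $u\in H^1(\Omega\cap O)$, with zero trace on $D\cap O$, such that $\int_\Omega\nabla u\cdot\nabla v=0$ for all $v\in V$ compactly supported in $O$.

We say that $(\Omega,D)$ has *decay $s$* if there are $C,\kappa,r_0$ such that
$$\int_{\Omega\cap B(z,R)\cap\{d<r\}}|\nabla u|^2\le C\Big(\frac rR\Big)^{2s}\int_{\Omega\cap B(z,\kappa R)}|\nabla u|^2 \tag{12}$$
whenever $z\in\Gamma$, $0<r\le R\le r_0$, and $u$ is a null solution in $B(z,\kappa R)$.

**Proposition 5.** *In each case of Theorem 1, including those with small $L$ or small $M$, the pair $(\Omega,D)$ has decay $s$ for some $s\in(1-1/p,\,1/2)$.*

*Proof.* The three upper bounds on $p$ in Theorem 1 say, respectively, that $1-1/p$ is less than
$$\frac{\pi}{2\pi+4\arctan M},\qquad \frac12,\qquad \frac14-\frac{\arctan L}{2\pi}.$$
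Choose $1-1/p<s<s_1$, with $s_1$ below the relevant bound. Cover $\Gamma$ by finitely many charts whose Lipschitz constants are so close to $M,L$ that $s_1$ remains below the bound. It suffices to work in one chart, that is, with a global pair (1).

Put $\tilde\phi(y')=\phi(y_1+\psi(y''),y'')$ and
$$\Theta(y)=(y_1+\psi(y''),\ y'',\ y_n+\tilde\phi(y')).$$
This bi-Lipschitz map has Jacobian $1$. It sends $\{y_n>0\}$ to $\Omega$ and $\{y_n=0,\ y_1>0\}$ to $D$. It transforms $\Delta$ into $\operatorname{div}A\nabla$, where $A=(D\Theta^TD\Theta)^{-1}$. For $z\in\{y_1=y_n=0\}$, let
$$Q_\rho(z)=\{|y-z|_\infty<\rho,\ y_n>0\},\qquad \mathcal T_r=\{|y_1|<r,\ 0<y_n<r\}.$$

**Step 1: the models.** Suppose that $(\phi,\psi)$ satisfies a hypothesis of Proposition 4 with exponent $s_1$. We claim that null solutions $u$ in $Q_{2\rho}(z)$, written in the $y$ variables, satisfy
$$\int_{Q_\rho(z)\cap\mathcal T_r}|\nabla u|^2\le C(r/\rho)^{2s_1}\int_{Q_{2\rho}(z)}|\nabla u|^2 . \tag{13}$$

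By scaling, take $\rho=1$ and $z=0$, and return to the $x$ variables. Let $\chi$ be a smooth cutoff that equals $1$ on $\Theta(Q_1)$ and vanishes on $\Omega\setminus\Theta(Q_{3/2})$. For $v\in V$,
$$\int_\Omega\bar\nabla(\chi u)\cdot\bar\nabla v=\int_\Omega u\nabla\chi\cdot\nabla v+f_0v,\qquad f_0=1_\Omega(\chi u-\nabla\chi\cdot\nabla u).$$

To put this in the form (4), we use Calderón's kernel
$$k(x)=\chi_0(|x|)\,\omega(x/|x|)\,x|x|^{-n}.$$
Here $\chi_0$ is a smooth cutoff equal to $1$ near $0$. The function $\omega$ is smooth on the sphere, has integral $1$, and is supported in the cone $\{x_n>C_0|x'|\}$. Then $\operatorname{div}k=\delta_0-k_0$, with $k_0\in C_c^\infty$ supported in that cone.

The functions $k*f_0$ and $k_0*f_0$ vanish off $\Omega$. By the Calderón–Zygmund theorem, their $H^1$ norms are at most $C\|f_0\|_{L^2}$. So $\chi u$ satisfies (4) with
$$F=(1_\Omega u\nabla\chi-k*f_0,\ k_0*f_0).$$
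By Poincaré's inequality, $\|F\|_{H^{s_1}}\le C\|\nabla u\|_{L^2(\Theta(Q_2))}$.

The set $\Theta(\mathcal T_r)$ meets each line parallel to $e_1$ or $e_n$ in a set $J$ of length at most $2r$. On a line, the Sobolev and Hölder inequalities give
$$\int_J|w|^2\le C|J|^{2s_1}\big\||\partial|^{s_1}w\big\|_{L^2(\mathbb R)}^2 .$$
Integrating over lines and applying Proposition 4 proves (13). This settles case (c).

**Step 2: perturbation.** In case (a), let $A_0$ be the matrix of the pair $(\tilde\phi,0)$. This is a model pair, because $|\partial_1\tilde\phi|\le\operatorname{Lip}\phi$. We have $\|A-A_0\|_\infty\le C\operatorname{Lip}\psi$.

In case (b), let $A_0$ be the matrix of $(0,\psi)$. Then $\|A-A_0\|_\infty\le C\operatorname{Lip}\phi$.

In both cases (13) holds for $A_0$, with a constant that stays bounded as $\varepsilon=\|A-A_0\|_\infty$ is made small. We now use a Campanato iteration.

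Let $u$ be a null solution for $A$ in $Q_3(0)$, and put
$$e(r,R)=\int_{\mathcal T_r\cap\{|y''|_\infty<R\}}|\nabla u|^2 .$$
In a cube $Q_r(z)$, let $u_0$ be the null solution for $A_0$ that agrees with $u$ on the part of $\partial Q_r(z)$ outside the Neumann set. Testing with $u-u_0$ gives $\|\nabla(u-u_0)\|_{L^2}\le C\varepsilon\|\nabla u\|_{L^2}$ on that cube.

Apply (13) to $u_0$ and sum over $z\in\frac r2\mathbb Z^{n-2}$. For $0<\theta\le1/2$ and $R+2r\le2$, this gives
$$e(\theta r,R)\le C_1(\theta^{2s_1}+\varepsilon^2)\,e(r,R+2r).$$
Fix $\theta$ with $2C_1\theta^{2s_1}\le\theta^{2s}$, and require $\varepsilon\le\theta^{s_1}$. This is the smallness condition in Theorem 1. Iteration yields
$$e(\theta^k/4,1)\le\theta^{2sk}e(1/4,2).$$
After translation and scaling, this is (12). ∎

**Remark 6.** Let $n=3$, let the pair have type $(M,L)$, and suppose that $\Gamma$ is a finite union of closed $C^1$ arcs meeting only at endpoints. Then the pair has decay $s$ for every $s<\pi/(2\pi+4\arctan M)$.

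Indeed, cover $B(z,R)\cap\{d<r\}$ by balls of radius $Cr$ at the endpoints and by Whitney balls centred on $\Gamma$ that stay away from the endpoints. We need a bounded number of Whitney balls of each dyadic radius $\rho\in[r,R]$. Case (a) applies in each of them. By Caccioppoli's inequality, the energy in a ball of radius $C\rho$ is at most $C\rho\sup u^2$. The left side of (12) is therefore at most
$$C\Big(r+\sum_\rho\rho\,(r/\rho)^{2s}\Big)\sup u^2\le CR\,(r/R)^{2s}\sup u^2,$$
with the supremum over $\Omega\cap B(z,CR)$. Moser's estimate and Poincaré's inequality give (12).

## 5. From decay to $L^p$ estimates

Write $\Delta(z,r)=B(z,r)\cap\partial\Omega$ for $z\in\partial\Omega$. We use four known results.

**(F1) Pure problems** ([JK, V, DK]; see also [M] for $n=2$). For $1<p\le2$, the Neumann problem with mean-zero data in $L^p(\partial\Omega)$ and the Dirichlet problem with data in $W^{1,p}(\partial\Omega)$ are solvable, with the corresponding bounds on $\|(\nabla u)^*\|_{L^p}$. If the Neumann data also lie in $H^{-1/2}$, the solution is the weak solution. (Approximate the data by bounded functions in both norms.)

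**(F2) Local Rellich estimate** ([JK, Ke]). Let $u\in H^1(\Omega)$ be harmonic with zero trace on $\Delta(z,2r)$, where $r$ is small. Then its weak normal derivative is a function on $\Delta(z,r)$, and
$$\int_{\Delta(z,r)}|\partial_\nu u|^2\le\frac Cr\int_{\Omega\cap B(z,2r)}|\nabla u|^2 .$$

**(F3) Shen's lemma** ([Sh, Theorem 3.2], applied in charts). Let $1<p<q$, $\lambda>1$, $0\le h\in L^1(\partial\Omega)$ and $0\le g\in L^p(\partial\Omega)$. Suppose that on each sufficiently small surface ball $\Delta$ we can write $h=h_1+h_2$, with $h_1,h_2\ge0$ and
$$\operatorname{avg}_\Delta h_1\le C\operatorname{avg}_{\lambda\Delta}g,\qquad (\operatorname{avg}_\Delta h_2^q)^{1/q}\le C\operatorname{avg}_{\lambda\Delta}h .$$
Then $\|h\|_{L^p}\le C'(\|h\|_{L^1}+\|g\|_{L^p})$.

**(F4) Uniqueness** ([OB], main theorem, part (a)). For a pair of any type and any $p\ge1$, $(\mathrm{MP})_p$ has at most one solution.

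Together with Proposition 5, the next result proves the positive part of Theorem 1.

**Proposition 7.** *Let $(\Omega,D)$ be a pair of any type with decay $s\in(0,1/2)$, and let $1<p<1/(1-s)$. Then $(\mathrm{MP})_p$ is well posed. If $f=0$ and $g$ is bounded, its solution is the weak solution.*

*Proof.* For $0\le g\in L^\infty(\partial\Omega)$, let $u\in V$ be the weak solution:
$$\int_\Omega\nabla u\cdot\nabla v=\int_Ngv\qquad(v\in V).$$
Then $u\ge0$. By (F2), $h=-\partial_\nu u$ is locally square integrable on $D$. Near $D$, the zero extension of $u$ is subharmonic with Laplacian $h\,d\sigma$. So $h\ge0$. Set $h=0$ on $N$ and write $h=Tg$. The map $T$ is additive.

**Step 1: no flux is carried by $\Gamma$.** Let $\zeta_r=\min\{1,(d/r-1)^+\}$. Since $|\{d<2r\}|\le Cr^2$, the gradients $\nabla\zeta_r$ are bounded in $L^2$ and tend weakly to zero. For Lipschitz $v$,
$$\int_\Omega\nabla u\cdot\nabla(v\zeta_r)=\int_Ngv\zeta_r-\int_Dhv\zeta_r .$$
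Let $r\to0$, first with $v=1$ and then with general $v$. We obtain
$$\int_{\partial\Omega}Tg=\int_Ng,\qquad \partial_\nu u=1_Ng-Tg\ \text{ on }\partial\Omega . \tag{14}$$

**Step 2: a reverse Hölder inequality.** Fix $q\in(p,1/(1-s))$. We claim that there is $\lambda$ such that, if $\Delta=\Delta(z,R)$ is small and $g=0$ on $\lambda\Delta$, then
$$(\operatorname{avg}_\Delta h^q)^{1/q}\le C\operatorname{avg}_{\lambda\Delta}h . \tag{15}$$
We may assume that $\Delta$ meets $D$. For a large constant $\lambda_1$, take $\lambda=8\lambda_1$ and put
$$\mathcal E=R^{-n}\int_{\Omega\cap B(z,\lambda_1R)}|\nabla u|^2 .$$

Split $\Delta\cap D$ into the set $D_0$ where $d\ge R$ and the sets $D_j$, $j\ge1$, where $2^{-j}R\le d<2^{1-j}R$. Then $\sigma(D_j)\le C2^{-j}R^{n-1}$. Cover $D_j$ by balls of radius $c2^{-j}R$ with bounded overlap. By (F2) and (12),
$$\int_{D_j}h^2\le C2^{j(1-2s)}R^{n-1}\mathcal E .$$
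Since $q<2$, Hölder's inequality gives
$$\operatorname{avg}_\Delta h^q\le C\mathcal E^{q/2}\sum_{j\ge0}2^{-j(1-q(1-s))}\le C\mathcal E^{q/2}. \tag{16}$$

It remains to estimate $\mathcal E$. Choose a ball $B'$ of radius $cR$, centred on $2\Delta$, with $2B'\cap\partial\Omega\subset D$. The ball $\frac12B'$ contains balls $B_i\subset\Omega$ and $B_e\subset\mathbb R^n\setminus\overline\Omega$ of radius $c'R$. Let $x_0$ be the centre of $B_i$.

The estimates of Caccioppoli and Moser hold for null solutions, since the usual test functions lie in $V$. Thus, for every $t>0$,
$$\mathcal E^{1/2}\le C_tR^{-1}\big(\operatorname{avg}_{\Omega\cap B(z,4\lambda_1R)}u^t\big)^{1/t}.$$
On this set, Harnack chains give $u(x)\le C(R/\operatorname{dist}(x,\partial\Omega))^{\mu}u(x_0)$ for some fixed $\mu$. Taking $t<1/\mu$, we get $\mathcal E^{1/2}\le Cu(x_0)/R$.

In $B'$, write the zero extension of $u$ as $H-P$. Here $H$ is harmonic and $P\ge0$ is the Green potential of $h\,d\sigma$ in $B'$. Then $H\ge u\ge0$, and $H=P$ on $B_e$. By Harnack's inequality,
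$$u(x_0)\le H(x_0)\le C\operatorname{avg}_{B_e}P\le CR^{2-n}\int_{B'\cap\partial\Omega}h .$$
Together with (16), this proves (15).

**Step 3: conclusion.** For general bounded $g\ge0$, write $Tg=h_1+h_2$ with $h_1=T(1_{\lambda\Delta}g)$. By (14), $\operatorname{avg}_\Delta h_1\le C\operatorname{avg}_{\lambda\Delta}g$. Estimate (15) applies to $h_2$, and $0\le h_2\le Tg$. So (F3) gives
$$\|Tg\|_{L^p}\le C\|g\|_{L^p}.$$
By (14) and (F1), $u$ solves $(\mathrm{MP})_p$ with $f=0$, and $\|(\nabla u)^*\|_{L^p}\le C\|g\|_{L^p}$. Linearity and density extend this to all $g\in L^p(N)$.

For general $f$, extend $f$ to $W^{1,p}(\partial\Omega)$ by reflection in charts and subtract the solution of the Dirichlet problem given by (F1). Uniqueness is (F4). ∎

## 6. Counterexamples

Fix a smooth bounded convex domain $\Omega_0$ with
$$(-6,6)^{n-1}\times(0,6)\subset\Omega_0\subset\{x_n>0\}.$$
Given Lipschitz functions $\phi\le0$ and $0\le\psi\le3$, supported in $[-5,5]^{n-1}$ and $[-5,5]^{n-2}$, put
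$$\Omega=\Omega_0\cup\{\phi(x')<x_n\le0\}.$$
Let $D$ consist of the points of $\partial\Omega$ with $x_n\le0$ and $x_1>\psi(x'')$, together with those with $x_n>0$ and $x_1>0$. This is a Lipschitz domain with Lipschitz interface. In this section, $r=(x_1^2+x_n^2)^{1/2}$.

### 6.1. Sharpness in Theorem 1

Take $\psi=0$ and $\phi=-M|x_1|\chi(x')$, where $0\le\chi\le1$ is a smooth cutoff equal to $1$ near $0$. The pair has type $(M,0)$. Near the origin, $\Omega$ is a wedge of opening $\pi+2\arctan M$.

Let $\vartheta$ be the angle measured from $D$, and let $s_0=\pi/(2\pi+4\arctan M)$. For smooth cutoffs $\chi_1,\chi_2$ with small support and equal to $1$ near $0$, put
$$v=\chi_1(r)\chi_2(x'')\,r^{s_0}\sin(s_0\vartheta).$$
This function has zero mixed data and bounded Laplacian.

Subtract the Newtonian potential of $1_\Omega\Delta v$, which is $C^1$ on $\mathbb R^n$. We get a harmonic function with Lipschitz Dirichlet data and bounded Neumann data. The maximal function of its gradient is in $L^q$ exactly when $q<1/(1-s_0)=p_*(M)$. By (F4), these data admit no solution of $(\mathrm{MP})_{p_*(M)}$. The case $M=0$ gives the sharpness of (b). ∎

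### 6.2. Proof of Theorem 2

We place the Dirichlet set at the bottom of many narrow trenches. Over a long range of scales, a positive solution then decays very slowly towards the line where the trenches begin. We repeat the construction at the tip of each trench.

**The construction.** Let $m$ be an integer with $\ell=\log m\ge100$, and put
$$\delta=1/m,\qquad w=\delta/\ell,\qquad \varepsilon=w/10 .$$
Constants below depend only on $n$. Let $P=\{j\delta:|j|\le m\}$ and $\varrho(t)=\operatorname{dist}(t,P)$. Choose functions on $\mathbb R$, with Lipschitz constants $O(1/w)$, as follows:

- $0\le\psi_0\le3$. Also $\psi_0(t)=0$ if $\varrho(t)\le w$ or $|t|\ge4$, and $\psi_0(t)=3$ if $\varrho(t)\ge2w$ and $|t|\le3$.
- $0\le b\le1$. Also $b=1$ where $\varrho\le2w$, and $b=0$ where $\varrho\ge3w$.
- $0\le a\le3$. Also $a(t)=(t-w)^+$ for $t\le3$, and $a(t)=0$ for $t\ge4$.

Put $\phi_0(x_1,t)=-a(x_1)b(t)$. Let $P_0=\{0\}$ and $P_{k+1}=P_k+\varepsilon^kP$, and define
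$$\phi_*(x_1,t)=\sum_{k\ge0}\sum_{z\in P_k}\varepsilon^k\phi_0\Big(\frac{x_1}{\varepsilon^k},\frac{t-z}{\varepsilon^k}\Big),\qquad \psi_*(t)=\sum_{k\ge0}\sum_{z\in P_k}\varepsilon^k\psi_0\Big(\frac{t-z}{\varepsilon^k}\Big).$$

The function $\phi_0$ vanishes outside $[-4,4]^2$. It also vanishes on the disjoint squares of half-side $w=10\varepsilon$ centred at the points of $\{0\}\times P$, and all later terms are supported in these squares. The analogous statement holds for $\psi_0$. So in each sum the terms are nonzero on disjoint sets, and $\phi_*,\psi_*$ are Lipschitz with constants $O(1/w)$.

If $n=3$, take $\phi=\phi_*$ and $\psi=\psi_*$. If $n>3$, multiply $\phi_*(x_1,x_2)$ and $\psi_*(x_2)$ by a cutoff in $(x_3,\dots,x_{n-1})$ that has values in $[0,1]$, equals $1$ on $[-4,4]^{n-3}$, and is supported in $[-5,5]^{n-3}$.

**A logarithmic estimate.** Let $u\in V$ be the weak solution with $g=1$. It is positive in $\Omega$. Let $\zeta$ be Lipschitz and vanish on $D$. Testing with $\zeta^2/(u+\eta)$ and letting $\eta\downarrow0$ gives Moser's inequality
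$$\int_\Omega\zeta^2|\nabla\log u|^2\le4\int_\Omega|\nabla\zeta|^2 . \tag{17}$$
Since $\Omega\supset\Omega_0$, Harnack's inequality also gives
$$|\nabla\log u|\le C/x_n\qquad\text{on }(-5,5)^{n-1}\times(0,3). \tag{18}$$

**One generation.** Fix $k$ and $z\in P_k^{n-2}$. Translate $(0,z,0)$ to the origin and dilate by $\varepsilon^{-k}$. For $|x'|_\infty\le2$ we now have $\psi\ge\psi_0$. Also $\phi=\phi_0$, except where $|x_1|\le w$ and $\varrho(x_2)\le w$, and there $-w\le\phi\le0$.

In the region $\{\delta/2\le r\le2,\ |x''|_\infty\le2\}$ we have two facts.

(i) *Points of $\Omega$ with $x_n\le0$ have $x_2$ in a set of length at most $18/\ell$.* Indeed, they satisfy $\varrho(x_2)\le3w$.

(ii) *Points of $D$ satisfy $x_n\le-r/2$.* Indeed, $\psi_0(x_2)<x_1\le2$ forces $\varrho(x_2)<2w$. If $x_1\le w$, then $r\le2w<\delta/2$, which is excluded. So $x_n=w-x_1$. Then $r\le\sqrt2|x_n|+w$, and $w\le r/50$.

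Define
$$\zeta=\zeta_1(r)\,\zeta_2(x'')\,\min\{1,(1+2x_n/r)^+\}.$$
Here $\zeta_1$ equals $1$ on $[\delta,1]$, is supported in $[\delta/2,2]$, and satisfies $|\zeta_1'|\le2/r$. The cutoff $\zeta_2$ equals $1$ for $|x''|_\infty\le3/2$ and vanishes for $|x''|_\infty\ge2$.

By (ii), $\zeta$ vanishes on $D$. In $\{x_n>0\}$ the last factor is $1$, so the energy of $\zeta$ there is at most $C$. In $\Omega\cap\{x_n\le0\}$ we have $|\nabla\zeta|\le C/r$. By (i), the energy there is at most
$$\frac C\ell\int_{\delta/2}^2\frac{dr}r\le C .$$
Thus (17) gives
$$\int_{\{x_n>0,\ \delta<r<1,\ |x''|_\infty<3/2\}}|\nabla\log u|^2\le C . \tag{19}$$

Let $\mu(r)$ be the mean of $\log u(r\cos\vartheta,x'',r\sin\vartheta)$ over $\pi/4<\vartheta<3\pi/4$ and $|x''|_\infty\le1+\delta/2$. By (19) and Cauchy–Schwarz,
$$|\mu(1)-\mu(\delta)|\le\Big(\int_\delta^1\mu'(r)^2\,r\,dr\Big)^{1/2}\sqrt\ell\le C\sqrt\ell .$$
By (18), $|\mu(1)-\log u(e_n)|\le C$.

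The cube $|x''|_\infty\le1+\delta/2$ is tiled by cubes of side $\delta$ centred at the points of $P^{n-2}$. Also $\delta/\varepsilon=10\ell$. So (18) shows that $\mu(\delta)$ is within $C\log\ell$ of the mean of $\log u(0,y,\varepsilon)$ over $y\in P^{n-2}$. Therefore, in the rescaled variables,
$$\operatorname{avg}_{y\in P^{n-2}}\log u(0,y,\varepsilon)\ge\log u(e_n)-C\sqrt\ell . \tag{20}$$

**Iteration.** Return to the original variables. Iterating (20) gives
$$\operatorname{avg}_{z\in P_k^{n-2}}\log u(0,z,\varepsilon^k)\ge\log u(e_n)-Ck\sqrt\ell .$$
The set $P_k$ has $(2m+1)^k$ points. Moreover $(2m+1)\varepsilon\ge1/(5\ell)$ and $\log(1/\varepsilon)\ge\ell$. By Jensen's inequality, there is $C_2=C_2(n)$ such that
$$\Sigma_k:=\varepsilon^{k(n-2)}\sum_{z\in P_k^{n-2}}u(0,z,\varepsilon^k)\ \ge\ u(e_n)\,\varepsilon^{C_2k/\sqrt\ell}. \tag{21}$$

**The contradiction.** For $k\ge1$ and $z\in P_k^{n-2}$, let
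$$E_z=\{(x_1,x'',0):\ 5\varepsilon^k<x_1<6\varepsilon^k,\ |x''-z|_\infty<\varepsilon^k\}.$$
On $E_z$ we have $\phi=0$ and $\psi\le3\varepsilon^k$, so $E_z\subset D$. These sets are disjoint, and their union $E^k$ has surface measure at most $C\varepsilon^k$. For $y\in E_z$, (18) and $u(y)=0$ give
$$u(0,z,\varepsilon^k)\le Cu(y+\varepsilon^ke_n)\le C\int_0^{\varepsilon^k}|\nabla u(y+te_n)|\,dt .$$
Averaging over $E_z$ and summing over $z$,
$$\Sigma_k\le C\varepsilon^{-k}\int_{E^k}\int_0^{\varepsilon^k}|\nabla u(y+te_n)|\,dt\,d\sigma(y).$$
By Hölder's inequality on the boundary, or in the volume,
$$\Sigma_k\le C\varepsilon^{k(1-1/p)}\min\big\{\|(\nabla u)^*\|_{L^p(\partial\Omega)},\ \|\nabla u\|_{L^{2p}(\Omega)}\big\}.$$

Choose $m$ so large that $C_2/\sqrt\ell<1-1/p$. Letting $k\to\infty$ and comparing with (21), we see that both norms are infinite.

By Proposition 5 in case (c) and Proposition 7, $u$ solves $(\mathrm{MP})_{p_1}$ for some $p_1\in(1,p)$. By (F4), any solution of $(\mathrm{MP})_p$ with the same data would equal $u$. So there is none. ∎
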